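\documentclass[final,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{conj}[thm]{Conjecture}
  \newtheorem{ques}[thm]{Question}
  \newtheorem{exmp}[thm]{Example}

\newcommand{\CU}{\mathcal{U}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\triangle}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Switching transversals and the covering conjecture of Bezhanishvili and Harding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite set be divided into $n$ pieces, and let $\CU$ be a family of subsets such that every subset can be moved into $\CU$ by complementing it within some of the pieces. In their work on compact Boolean algebras, Bezhanishvili and Harding conjectured that two members of $\CU$ cover all but at most one element of each piece. It is proved that the conjecture is true for $n\leq4$ and false for every $n\geq10$. Moreover, the least number that can take the place of ``one'' is $2^{n/2}$, up to a factor polynomial in $n$. If three members are allowed, the total number of uncovered elements drops to a linear function of $n$.
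\end{abstract}

\begin{keyword}
Boolean algebra \sep Bogolyubov's lemma \sep switching \sep intersecting family \sep discrepancy \sep Borsuk--Ulam theorem
\end{keyword}
\end{frontmatter}

\section{Introduction}

A Boolean algebra is compact if it carries a compact Hausdorff topology for which its operations are continuous. By a theorem of Papert Strauss \cite{Strauss1968} (see also \cite{Johnstone1982}), every compact Boolean algebra is a powerset. This theorem is the starting point for the description of other compact algebras of logic, such as Heyting algebras \cite{BH2016b} and MV-algebras \cite{Nganou2015}. Its statement is purely order theoretic, but the original proof goes through Pontryagin duality.

Bezhanishvili and Harding \cite{BH2016a} found a more elementary proof, in which duality gives way to a version of Bogolyubov's lemma for finite groups. That lemma is still proved with characters. As a combinatorial replacement they proposed the following statement, which they called a ``better Boolean Bogoliuboff''.

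\begin{conj}\label{conj} (\cite{BH2014}) Let a finite set $X$ be partitioned into pieces $S_1,\dots,S_n$, and let $\CU$ be a family of subsets of $X$. Suppose that for each $A\subseteq X$, at least one of the $2^n$ sets obtained by complementing $A$ within some of the pieces belongs to $\CU$. Then there are two members of $\CU$ whose union contains all but at most one element of each piece.
\end{conj}

What Bogolyubov's lemma gives is that \emph{four} members of $\CU$ cover all but at most $2^{2n}$ elements of $X$ \cite{BH2014}. The conjecture would reduce four to two and $2^{2n}$ to $n$. We know of no later work on it.

In order to see where the difficulty lies, we compare the hypothesis with two weaker ones. Regard the subsets of $X$ as a group under symmetric difference.
\begin{itemize}
\item The family $\CU$ contains a fraction at least $2^{-n}$ of all subsets. This gives no bound for two members that is independent of $|X|$, as is shown by the sets of size at most $|X|/2-\sqrt{|X|}$.
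\item The group is covered by $2^n$ translates of $\CU$. This brings us to colourings of Kneser-type graphs. Here the Borsuk--Ulam theorem gives bounds that are independent of $|X|$ \cite{Kriz1987,Lovasz1978}, and Hadamard matrices give colourings in the opposite direction \cite{BCK2019}.
\end{itemize}
The colourings obtained from Hadamard matrices are made of translates of a half-space, and the translations are the rows of the matrix. In Conjecture \ref{conj} the only translations available are unions of $n$ disjoint pieces. These are of little use for a half-space, since a set can be nearly balanced within every piece, and then so are all its translates.

In this paper it is shown that the conjecture fails nevertheless, and by an exponential margin. The half-space is replaced by a superlevel set of an explicit monotone polynomial of high degree, for which complementing pieces has the same effect as running through the rows of a Hadamard matrix. For the resulting family, any two members miss at least $\frac12\sqrt{2^{n-1}-n}$ elements. This exceeds $n$ as soon as $n\geq10$. The example is not far from the worst possible, because there are always two members that miss fewer than $\sqrt{n2^n}$ elements. It is also shown that the conjecture does hold for $n\leq4$. The five values $5\leq n\leq9$ are not decided here.

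The paper proceeds as follows. Section 2 fixes the notation and states the three known results that will be used. Section 3 proves the conjecture for at most four pieces, and Section 4 constructs the counterexamples. Section 5 determines the exponential growth rate of the optimal bound. Section 6 treats three members, and shows that they are enough to remove characters from the proof of Papert Strauss's theorem. The last section collects the conclusions and two questions.

\section{Preliminaries: switchings, Borsuk--Ulam theorems, and concentration}

Throughout, $X$ is a finite set partitioned into nonempty pieces $S_1,\dots,S_n$. We write $[n]=\{1,\dots,n\}$ and $A^c=X\setminus A$, and we denote symmetric difference by $\sd$.

Let $H=\{1,-1\}^n$. This group acts on the subsets of $X$ by \emph{switching}:
$$hA=A\sd\bigcup_{i:\,h_i=-1}S_i .$$
In particular, $(-h)A=(hA)^c$. For $I\subseteq[n]$ put $h_I=\prod_{i\in I}h_i$. The functions $h\mapsto h_I$ form an orthonormal basis of the real functions on $H$, with respect to the uniform probability measure.

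\begin{defn} A family $\CU$ of subsets of $X$ is a \emph{switching transversal}, or a \emph{transversal} for short, if for each $A\subseteq X$ there is at least one $h\in H$ with $hA\in\CU$.
\end{defn}

We say that sets $A_1,\dots,A_s$ \emph{miss} the elements of $(A_1\cup\dots\cup A_s)^c$. Members of a family are allowed to be repeated.

\begin{defn} In both parts, all transversals with $n$ pieces are considered, whatever the sizes of the pieces.
\begin{enumerate}[(1)]
\item $\kappa(n)$ is the least $k$ such that every transversal has two members that miss at most $k$ elements of each piece.
\item $\tau_s(n)$ is the least $t$ such that every transversal has $s$ members that miss at most $t$ elements of $X$.
\end{enumerate}
\end{defn}

It is clear that
\begin{equation}\label{compare}
\kappa(n)\leq\tau_2(n)\leq n\,\kappa(n).
\end{equation}
Conjecture \ref{conj} says that $\kappa(n)\leq1$, and the bound obtained from Bogolyubov's lemma is $\tau_4(n)\leq2^{2n}$.

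\begin{exmp}\label{trivial} Fix one element in each piece, and let $\CU$ consist of the sets that contain none of these elements. Then $\CU$ is a transversal. Hence $\kappa(n)\geq1$ and $\tau_s(n)\geq n$ for all $n$ and $s$.
\end{exmp}

Now we state the results needed later. The first is the Borsuk--Ulam theorem for products of spheres. The group $H$ acts on $(\bbS^d)^n$ by $hz=(h_1z_1,\dots,h_nz_n)$.

\begin{thm}\label{BU} (\cite{FH1988,Ramos1996}) Let $I_1,\dots,I_r\subseteq[n]$, and let $F_1,\dots,F_r:(\bbS^d)^n\longrightarrow\bbR$ be continuous functions with $F_j(hz)=h_{I_j}F_j(z)$ for all $h$ and $z$. If the polynomial
$$\prod_{j=1}^r\ \sum_{i\in I_j}t_i$$
is nonzero in $\mathbb{F}_2[t_1,\dots,t_n]/(t_1^{d+1},\dots,t_n^{d+1})$, then $F_1,\dots,F_r$ have a common zero.
\end{thm}

Indeed, the functions $F_j$ form a section of a sum of line bundles over $(\bbR P^d)^n$, and the polynomial is the top Stiefel--Whitney class of that sum. The case of one sphere is the classical theorem: $r$ odd continuous functions on $\bbS^r$ have a common zero.

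The second is the bounded differences inequality.

\begin{thm}\label{McD} (\cite{McDiarmid1989}) Let $f$ be a real function of at most $r$ independent random variables, and suppose that changing one variable changes $f$ by at most $1$. Let $M$ be the mean of $f$. Then, for every $\lambda\geq0$, each of the events $f\geq M+\lambda$ and $f\leq M-\lambda$ has probability at most $e^{-2\lambda^2/r}$.
\end{thm}

The third is Frankl's bound for $3$-wise intersecting families. It is proved by shifting and a random walk estimate.

\begin{thm}\label{Frankl} (\cite{Frankl1976,Frankl1987}) If any three members of a family $\CF$ of subsets of a finite set $X$ have at least $t$ elements in common, then
$$|\CF|\leq\Big(\frac{\sqrt5-1}{2}\Big)^t\,2^{|X|}.$$
\end{thm}

\section{Two members suffice for at most four pieces}

Subsets $A,B$ of a finite set $S$ are said to be \emph{close} if $|A\setminus B|\leq1$ and $|B\setminus A|\leq1$. If $A$ and $B$ are close, then so are $S\setminus A$ and $S\setminus B$. Close sets may differ in two elements, and for this reason each piece will contribute a sphere of dimension two.

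For a probability measure $\mu$ on the subsets of $S$, let $\overline{\mu}$ denote the image of $\mu$ under complementation in $S$.

\begin{lem}\label{sphere} For each nonempty finite set $S$ there is a continuous map $z\mapsto\mu_z$, from $\bbS^2$ to the probability measures on the subsets of $S$, such that for all $z$:
\begin{enumerate}[\rm(1)]
\item $\mu_{-z}=\overline{\mu_z}$;
\item any two sets in the support of $\mu_z$ are close.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S=[m]$ and $T=\{(a,b)\in\bbR^2\mid 0\leq a\leq b\leq m\}$. For $(a,b)\in T$, let $\nu_{a,b}$ be the distribution of the set
$$A_\theta=\{j\in S\mid \lfloor a+\theta\rfloor<j\leq\lfloor b+\theta\rfloor\},$$
where $\theta$ is uniformly distributed in $[0,1)$. The total variation distance between $\nu_{a,b}$ and $\nu_{a',b'}$ is at most $|a-a'|+|b-b'|$, so $\nu$ is continuous.

If $\theta\leq\theta'$, then each of the two integer parts increases by $0$ or $1$ when $\theta$ is replaced by $\theta'$. Hence
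$$A_\theta\setminus A_{\theta'}\subseteq\{\lfloor a+\theta\rfloor+1\},\qquad A_{\theta'}\setminus A_\theta\subseteq\{\lfloor b+\theta\rfloor+1\}.$$
So any two sets in the support of $\nu_{a,b}$ are close.

On the side $D=\{(a,a)\mid0\leq a\leq m\}$ of the triangle $T$, the map $\nu$ is constant, with value the point mass at $\emptyset$. On the other two sides we have
\begin{equation}\label{boundary}
\nu_{t,m}=\overline{\nu_{0,t}}\qquad(0\leq t\leq m).
\end{equation}
The quotient $T/D$ is a closed disc. Identify it with the upper hemisphere of $\bbS^2$, in such a way that $(0,t)$ and $(t,m)$ become the points of the equator with longitudes $\pi t/m$ and $\pi+\pi t/m$, respectively. Let $\mu$ be induced by $\nu$ on the upper hemisphere, and put $\mu_z=\overline{\mu_{-z}}$ on the lower hemisphere. By Equation (\ref{boundary}) the two definitions agree on the equator. Thus $\mu$ is continuous, and it satisfies (1) and (2).
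\end{proof}

\begin{thm}\label{small} Conjecture \ref{conj} holds for $n\leq4$. That is, $\kappa(n)=1$ for $1\leq n\leq4$.
\end{thm}

\begin{proof}
Let $\CU$ be a transversal, and let $\mu^i$ be the map given by Lemma \ref{sphere} for the piece $S_i$. For $z\in(\bbS^2)^n$, let $\mu_z$ be the distribution of $A_1\cup\dots\cup A_n$, where the $A_i$ are independent and $A_i$ has distribution $\mu^i_{z_i}$. By Lemma \ref{sphere}(1), if $A$ has distribution $\mu_z$, then $hA$ has distribution $\mu_{hz}$. Put $p(z)=\mu_z(\CU)$. The function $p$ is continuous, and since $\CU$ is a transversal,
\begin{equation}\label{mass}
\sum_{h\in H}p(hz)\geq1\qquad\text{for all }z.
\end{equation}
We proceed in two steps.

\textbf{Step 1}. There is some $z$ such that $p(hz)=p(-hz)$ for all $h\in H$.

For each $I\subseteq[n]$ of odd size, let
$$F_I(z)=\sum_{h\in H}h_I\,p(hz).$$
Then $F_I(gz)=g_IF_I(z)$ for all $g\in H$. The polynomial in Theorem \ref{BU} is
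$$e_n=\prod_{|I|\text{ odd}}\ \sum_{i\in I}t_i.$$
We need a monomial of $e_n$ that has an odd coefficient and all exponents at most $2$. This is immediate for
$$e_1=t_1,\qquad e_2=t_1t_2,\qquad e_3=t_1t_2t_3(t_1+t_2+t_3).$$
For $n=4$ we have
$$e_4=t_1t_2t_3t_4\prod_{j=1}^4\ \sum_{i\neq j}t_i.$$
The coefficient of $t_1^2t_2^2t_3^2t_4^2$ is the number of permutations of $[4]$ without fixed points. This number is $9$, which is odd.

So the functions $F_I$ have a common zero $z$. The function $h\mapsto p(hz)$ is then a linear combination of the functions $h_I$ with $|I|$ even. Hence it takes the same value at $h$ and at $-h$.

\textbf{Step 2}. There are two members of $\CU$ as required.

By (\ref{mass}), there is some $h$ such that $w=hz$ satisfies $p(w)>0$. By Step 1, $p(-w)>0$ as well. Choose $A\in\CU$ in the support of $\mu_w$ and $B\in\CU$ in the support of $\mu_{-w}$. Then $A$ and $B^c$ both lie in the support of $\mu_w$. By Lemma \ref{sphere}(2), the sets $A\cap S_i$ and $B^c\cap S_i$ are close for every $i$. Therefore
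$$|S_i\setminus(A\cup B)|=|(B^c\cap S_i)\setminus(A\cap S_i)|\leq1.$$
Together with Example \ref{trivial}, this gives $\kappa(n)=1$.
\end{proof}

The argument stops at $n=4$, because for $n\geq5$ the degree $2^{n-1}$ of $e_n$ exceeds the dimension $2n$ of $(\bbS^2)^n$. The next section shows that the exponential number of odd subsets of $[n]$ is a real obstacle.

\section{Two members do not suffice for ten or more pieces}

In this section $n\geq3$. Let $\CO$ be the family of all subsets of $[n]$ whose size is odd and at least $3$, and put
$$N=|\CO|=2^{n-1}-n.$$
The ground set and its pieces are
$$X=\{(i,I)\mid I\in\CO,\ i\in I\},\qquad S_i=\{(i,I)\mid I\in\CO,\ I\ni i\}\quad(i\in[n]).$$
Each piece has $2^{n-2}-1$ elements. For $A\subseteq X$, let $x_{i,I}(A)=-1$ if $(i,I)\in A$, and let $x_{i,I}(A)=1$ otherwise. Define
\begin{equation}\label{score}
\Psi(A)=\sum_{I\in\CO}\Big(\prod_{i\in I}x_{i,I}(A)+\sum_{i\in I}x_{i,I}(A)\Big).
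\end{equation}

The two parts of $\Psi$ have different tasks. The products make $\Psi$ large somewhere on every switching orbit, by the orthogonality argument that is used to bound the discrepancy of Hadamard matrices \cite{BCK2019,OS1978}. The linear terms make $\Psi$ monotone, which is needed because two sets with a large union may overlap.

\begin{lem}\label{properties} For all $A,A'\subseteq X$:
\begin{enumerate}[\rm(1)]
\item $\Psi(A^c)=-\Psi(A)$;
\item if $A\subseteq A'$, then $0\leq\Psi(A)-\Psi(A')\leq4|A'\setminus A|$;
\item there is some $h\in H$ with $\Psi(hA)\geq\sqrt N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Complementation changes the sign of every variable, and every monomial in (\ref{score}) has odd degree.

(2) It suffices to consider the case that $A'$ is obtained from $A$ by adding one element $(i,I)$. Then $x_{i,I}$ changes from $1$ to $-1$, and the other variables do not change. This variable occurs in exactly one linear term, which decreases by $2$. It also occurs in exactly one product, which changes by $2$ or $-2$. So $\Psi(A)-\Psi(A')\in\{0,4\}$.

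(3) Since $x_{i,I}(hA)=h_i\,x_{i,I}(A)$, we have
$$\Psi(hA)=\sum_{I\in\CO}c_Ih_I+\sum_{i=1}^nb_ih_i,$$
where
$$c_I=\prod_{i\in I}x_{i,I}(A)\in\{1,-1\},\qquad b_i=\sum_{I\in\CO,\ I\ni i}x_{i,I}(A).$$
The family $\CO$ contains no singletons, so the functions $h_I$ $(I\in\CO)$ and $h_i$ $(i\in[n])$ are distinct members of an orthonormal basis. Hence
$$\frac1{2^n}\sum_{h\in H}\Psi(hA)^2=\sum_{I\in\CO}c_I^2+\sum_{i=1}^nb_i^2\geq N.$$
Thus $|\Psi(hA)|\geq\sqrt N$ for some $h$. By (1), either $h$ or $-h$ satisfies the requirement.
\end{proof}

\begin{thm}\label{counter} The family
$$\CU=\{A\subseteq X\mid\Psi(A)\geq\sqrt N\}$$
is a transversal, and any two of its members miss at least $\frac12\sqrt N$ elements. Consequently, for all $n\geq3$,
$$\tau_2(n)\geq\tfrac12\sqrt{2^{n-1}-n}.$$
\end{thm}

\begin{proof}
By Lemma \ref{properties}(3), $\CU$ is a transversal. Let $A,B\in\CU$, and let $C=(A\cup B)^c$. Then both $B^c$ and $A$ are subsets of $A\cup C$. By Lemma \ref{properties}(1) and (2),
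$$-\Psi(B)=\Psi(B^c)\geq\Psi(A\cup C)\geq\Psi(A)-4|C|.$$
Therefore $4|C|\geq\Psi(A)+\Psi(B)\geq2\sqrt N$.
\end{proof}

\begin{cor}\label{false} Conjecture \ref{conj} is false for every $n\geq10$.
\end{cor}

\begin{proof}
The inequality $2^{n-1}>4n^2+n$ holds for $n=10$, where it reads $512>410$. It continues to hold for larger $n$, because the left side doubles at each step and the right side less than doubles. So $\frac12\sqrt N>n$. By Theorem \ref{counter}, any two members of $\CU$ miss more than $n$ elements, hence at least two elements of some piece.
\end{proof}

\begin{exmp} For $n=10$ there are ten pieces with $255$ elements each, and $N=502$. Since $\sqrt{502}>22$, any two members of $\CU$ miss at least $12$ elements.
\end{exmp}

\section{How many elements can two members miss?}

The result in this section shows that the family in Theorem \ref{counter} is extremal up to a factor $O(\sqrt n)$. The proof uses the Borsuk--Ulam theorem in the manner of Hobby and Rice \cite{HR1965}, and then concentration of measure. This way of combining the two tools is familiar from lower bounds for the chromatic numbers of generalized Kneser graphs, and no novelty is claimed for the method.

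\begin{prop}\label{upper} For all $n\geq1$,
$$\tau_2(n)\leq\sqrt{n\,2^n\ln2}.$$
\end{prop}

\begin{proof}
Let $\CU$ be a transversal, let $r=2^{n-1}$, and identify $X$ with $[m]$. For $h\in H$ put
$$\CU_h=\{A\subseteq X\mid hA\in\CU\}.$$
These $2^n$ families together contain every subset of $X$, and $\CU_{-h}$ consists of the complements of the members of $\CU_h$. We proceed in three steps.

\textbf{Step 1}. There is a product measure $\mu$ on the subsets of $X$, with at most $r$ nonconstant coordinates, such that $\mu(\CU_h)=\mu(\CU_{-h})$ for all $h$.

Represent $\bbS^r$ as $\{z\in\bbR^{r+1}\mid\sum_j|z_j|=1\}$. Given $z$, cut the real interval $[0,m]$ into $r+1$ consecutive intervals of lengths $m|z_1|,\dots,m|z_{r+1}|$. Let $P(z)$ be the union of those intervals for which $z_j>0$. For $e\in X$, let $q_e(z)$ be the length of $P(z)\cap[e-1,e]$.

The function $q_e$ is continuous, since an interval has length zero at the moment when its sign changes. Moreover, $q_e(-z)=1-q_e(z)$. If $0<q_e(z)<1$, then one of the $r$ cut points lies in the open interval $(e-1,e)$. So this happens for at most $r$ elements $e$.

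Let $\mu_z$ be the distribution of the random set that contains each $e$ independently with probability $q_e(z)$. Then $\mu_{-z}=\overline{\mu_z}$, so each of the continuous functions
$$z\mapsto\mu_z(\CU_h)-\mu_z(\CU_{-h})$$
is odd. Take one such function for each of the $r$ pairs $\{h,-h\}$. By the Borsuk--Ulam theorem they have a common zero $z$, and $\mu=\mu_z$ satisfies the requirement.

\textbf{Step 2}. For some $h$ there are $A\in\CU_h$ and $A'\in\CU_{-h}$ with $|A\sd A'|\leq\sqrt{n2^n\ln2}$.

Choose $h$ with $\mu(\CU_h)\geq2^{-n}$. By Step 1, $\mu(\CU_{-h})\geq2^{-n}$ too. Let
$$f(B)=\min_{A\in\CU_h}|A\sd B|,\qquad D=\min_{B\in\CU_{-h}}f(B),\qquad\lambda=\sqrt{\tfrac12rn\ln2},$$
and let $M$ be the mean of $f$ with respect to $\mu$. Adding or removing one element changes $f$ by at most $1$, so Theorem \ref{McD} applies. Since $f$ vanishes on $\CU_h$,
$$2^{-n}\leq\mu(f\leq0)\leq e^{-2M^2/r},$$
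hence $M\leq\lambda$. If $D\geq M$, then
$$2^{-n}\leq\mu(f\geq D)\leq e^{-2(D-M)^2/r},$$
hence $D-M\leq\lambda$. So, in any case, $D\leq2\lambda=\sqrt{n2^n\ln2}$.

\textbf{Step 3}. The sets $hA$ and $(-h)A'=(hA')^c$ belong to $\CU$. The elements they miss are those of
$$hA'\setminus hA\subseteq hA\sd hA'=A\sd A'.$$
By Step 2, this completes the proof.
\end{proof}

Now we come to the quantitative form of the main result.

\begin{thm}\label{main} For all $n\geq3$,
$$\tfrac12\sqrt{2^{n-1}-n}\ \leq\ \tau_2(n)\ \leq\ \sqrt{n\,2^n\ln2}$$
and
$$\frac{\sqrt{2^{n-1}-n}}{2n}\ \leq\ \kappa(n)\ \leq\ \sqrt{n\,2^n\ln2}.$$
In particular, both $\kappa(n)^{1/n}$ and $\tau_2(n)^{1/n}$ converge to $\sqrt2$.
\end{thm}

\begin{proof}
Combine Theorem \ref{counter}, Proposition \ref{upper}, and the inequalities (\ref{compare}).
\end{proof}

\section{Three members miss linearly many elements}

The exponential growth in Theorem \ref{main} is peculiar to two members. For three members the density of the family is all that is needed, as follows directly from Frankl's theorem.

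\begin{lem}\label{three} Let $K\geq1$, and let $\CU$ be a family of at least $2^{|X|}/K$ subsets of $X$. Then there are three members of $\CU$ that miss at most $1.45\log_2K$ elements.
\end{lem}

\begin{proof}
Let $t$ be the least number of elements missed by three members of $\CU$. Theorem \ref{Frankl}, applied to $\{A^c\mid A\in\CU\}$, gives $1/K\leq((\sqrt5-1)/2)^t$. Hence
$$t\leq\frac{\log_2K}{\log_2((1+\sqrt5)/2)}\leq1.45\log_2K. \qedhere$$
\end{proof}

\begin{prop}\label{linear} For all $s\geq3$ and $n\geq1$, we have $n\leq\tau_s(n)\leq1.45\,n$.
\end{prop}

\begin{proof}
The lower bound is Example \ref{trivial}. A transversal has at least $2^{|X|-n}$ members, so the upper bound follows from Lemma \ref{three} with $K=2^n$.
\end{proof}

Although Conjecture \ref{conj} is false, Lemma \ref{three} can do the job for which the conjecture was intended. The following theorem is of course known, and the reduction to a finite covering statement is the idea of \cite{BH2016a}. We give the argument only to show that no characters are needed.

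\begin{thm} (\cite{Strauss1968}) Every compact Boolean algebra is complete and atomic.
\end{thm}

\begin{proof}
Let $L$ be a compact Boolean algebra. Its order is closed, so every monotone net in $L$ converges to its supremum or infimum, and $L$ is complete \cite{Johnstone1982}. Each interval $[0,a]$ is again a compact Boolean algebra. So it suffices to show that $L$ has an atom if $0\neq1$. Suppose that it has none.

If $O$ is an open neighbourhood of $0$, then $\{x\mid x\wedge y\in O\text{ for all }y\in L\}$ is a lower set that contains $0$ and is contained in $O$. It is open by compactness. Hence there is an open lower set $W\ni0$ such that no four elements of $W$ have join $1$. Finitely many translates $b_1\sd W,\dots,b_K\sd W$ cover $L$. Fix a positive integer $t\geq1.45\log_2K$, and choose an open lower set $V\ni0$ such that the join of any $t$ elements of $V$ lies in $W$.

A nonzero lower bound of an ultrafilter is an atom. So every ultrafilter of $L$ has infimum $0$. As a decreasing net it converges to $0$, and therefore it meets $V$. It follows that $V$ is contained in no maximal ideal. Thus $1=v_1\vee\dots\vee v_m$ for some $v_1,\dots,v_m\in V$.

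Let $L_0$ be the finite subalgebra generated by the $v_i$ and the $b_j$, and identify $L_0$ with the powerset of its set of atoms. Each of these atoms lies below some $v_i$, hence in $V$. The $K$ translates $b_j\sd(W\cap L_0)$ cover $L_0$, so $|W\cap L_0|\geq|L_0|/K$. By Lemma \ref{three}, three members of $W\cap L_0$ miss at most $t$ atoms of $L_0$. The join of the missed atoms lies in $W$. So $1$ is a join of four elements of $W$, a contradiction.
\end{proof}

\section{Concluding remarks}

For transversals with $n$ pieces, the following has been established.
\begin{enumerate}[(1)]
\item The conjecture of Bezhanishvili and Harding holds for $n\leq4$ and fails for all $n\geq10$.
\item The number of elements that the best two members may be forced to miss is $2^{n/2}$, up to a factor polynomial in $n$. This is so whether the elements are counted in total or in the worst piece.
\item For three or more members, the corresponding total lies between $n$ and $1.45\,n$.
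\end{enumerate}

The least $n$ for which the conjecture fails is thus between $5$ and $10$, and the polynomial factors in (2) are not determined.

\begin{ques} What is the least $n$ with $\kappa(n)>1$? Is $\kappa(n)$ of order $2^{n/2}/n$?
\end{ques}

Proposition \ref{linear} bounds the average number of missed elements per piece by a constant, but it does not prevent these elements from gathering in a few pieces.

\begin{ques} Are there constants $s$ and $k$ such that every transversal, with any number of pieces, has $s$ members that miss at most $k$ elements of each piece?
\end{ques}

\end{document}
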